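\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\ID}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multi-Hamiltonian structure for infinite AL]{The complete
multi-Hamiltonian structure of the infinite defocusing Ablowitz-Ladik equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gekhtman and Nenciu attached to each smooth function on the circle a Poisson
bracket for the finite defocusing Ablowitz-Ladik equation. We find a closed
formula for these brackets in the Verblunsky coefficients, and use it to extend
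them to arbitrary infinite sequences, without decay or periodicity. They belong
to a larger compatible family, which depends on two functions on the circle and
one on the torus. We prove that this family is complete: it contains every
smooth bivector of sublinear growth that is preserved by the Ablowitz-Ladik
equation. Locality, translation invariance and the Jacobi identity are not
assumed, and the growth condition is sharp.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The spectral measure of a Jacobi matrix linearizes the finite Toda lattice
\cite{Moser}. It also carries a whole family of compatible Poisson brackets, as
Faybusovich and Gekhtman showed in \cite{FG}. CMV matrices play the same role
\cite{N,L,KN} for the defocusing Ablowitz-Ladik (AL) equation \cite{AL},
\begin{equation}\label{AL}
-i\dot\al_j=\rho_j^2(\al_{j+1}+\al_{j-1}),\qquad \rho_j=\sqrt{1-|\al_j|^2},
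\end{equation}
whose standard bracket we normalize by
\begin{equation}\label{ALb}
\{\al_j,\bar\al_k\}_{AL}=-2i\rho_j^2\delta_{jk},\qquad \{\al_j,\al_k\}_{AL}=0 .
\end{equation}

In the finite case $\al_{-1}=-1$, $|\al_{n-1}|=1$, the $\al_j$ are the
Verblunsky coefficients of a probability measure $\mu=\sum\mu_s\delta_{z_s}$
with $n$ atoms $z_s=e^{i\theta_s}$. Put $p_s=\log\mu_s$, regarded modulo a
common additive constant, and $c(z,w)=i\frac{z+w}{z-w}$. For smooth real $h$ on
the circle $S^1$, Gekhtman and Nenciu \cite[Section~5]{GN} introduced the
brackets
\begin{equation}\label{GN}
\{\theta_s,\theta_t\}_h=0,\quad \{\theta_s,p_t\}_h=2h(z_s)\delta_{st},\quad
\{p_s,p_t\}_h=\bigl(h(z_s)+h(z_t)\bigr)c(z_s,z_t)\ \ (s\ne t).
\end{equation}
They proved that these form a multi-Hamiltonian structure for the finite AL
hierarchy. They also proved that, with
$F_h(z)=\int h(x)\frac{x+z}{x-z}\,d\mu(x)$, the Carath\'eodory function $F=F_1$
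obeys
\begin{equation}\label{Cara}
\{F(z),F(w)\}_h=i\bigl(F_h(z)-F_h(w)\bigr)
\Bigl[\tfrac{w+z}{w-z}\bigl(F(z)-F(w)\bigr)+F(z)F(w)-1\Bigr].
\end{equation}

We remove the finiteness assumption from this theorem, enlarge the family, and
prove that it cannot be enlarged further. Our phase space is
$\Omega=\overline{\ID}{}^{\ZZ}$, the set of all doubly infinite sequences in the
closed unit disk. It contains the finite, semi-infinite, periodic and decaying
systems. On $\Omega$ we construct compatible Poisson brackets
$\{\cdot,\cdot\}_{h,b,B}$, where $h$ and $b$ are smooth functions on $S^1$ and
$B$ is a smooth antisymmetric function on $S^1\times S^1$. For $b=B=0$ they
reduce to \eqref{GN} on finite systems. The main result, Theorem~\ref{T:class},
is the converse:
\begin{quote}
\emph{Every smooth bivector on $\Omega$ that is preserved by \eqref{AL}, and
whose coefficients grow sublinearly along the lattice, is one of the brackets
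$\{\cdot,\cdot\}_{h,b,B}$.}
\end{quote}
Thus invariance under one equation forces the Jacobi identity, mutual
compatibility, translation invariance, and invariance under the whole hierarchy.
The statement fails if linear growth is allowed. We also classify the merely
continuous bivectors that are preserved by the whole hierarchy. They correspond
exactly to $h\in C^1$ and continuous $b$ and $B$.

Earlier work on the infinite lattice concerns decaying sequences or formal
difference operators. The standard Hamiltonian formalism is developed in
\cite{GHMT}, and the recursion operator and its spectral theory for rapidly
decaying data in \cite{GIK}. Ercolani and Lozano \cite{EL} found a second,
nonlocal skew operator for such data, and left its Jacobi identity open. Li,
Liu, Qu and Zhang \cite{LLQZ} gave three compatible brackets that are local in
variables involving $\al_j/\al_{j-1}$; compare \cite{OFZR}. Nonlocal terms built
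from commuting flows, like the ones below, are familiar from \cite{MN}. The
closest classification result that we know is that of Bogoyavlenskij \cite{Bog},
for finite-dimensional systems with compact invariant tori. There the invariant
Poisson structures are in general incompatible.

Section~\ref{S:2} fixes notation. Section~\ref{S:3} computes \eqref{GN} in the
Verblunsky coefficients. The answer does not refer to the ends of the lattice,
which allows us in Section~\ref{S:4} to pass to $\Omega$, to prove \eqref{Cara}
for every probability measure, and to find the Hamiltonians on $\ell^2$.
Section~\ref{S:5} contains the classification.

\section{Background}\label{S:2}

\subsection{Orthogonal polynomials}

We give $\Omega$ the product topology, and call $\al_j$ and $\bar\al_j$ the
\emph{coordinates at site $j$}. Consider a Hilbert space with orthonormal basis
$r_j,l_j$, $j\in\ZZ$, and call $j$ the \emph{level} of $r_j$ and $l_j$. For
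$\al\in\Omega$ define a unitary operator by
\begin{equation}\label{U}
Ur_j=\bar\al_jl_j+\rho_jr_{j+1},\qquad Ul_{j+1}=\rho_jl_j-\al_jr_{j+1}.
\end{equation}
This is a quantum walk form of the CMV matrix (compare \cite{CGMV}). Let
$(\cdot,\cdot)$ be the symmetric bilinear form with $(r_j,l_k)=\delta_{jk}$ and
$(r_j,r_k)=(l_j,l_k)=0$. The operator $U$ is symmetric for this form. For basis
vectors $x,y$ define a complex measure $m_{x,y}$ on $S^1$ by
\[
\int g\,dm_{x,y}=(x,g(U)y).
\]
It has total variation at most $1$ and is weak-$*$ continuous in $\al$. The
rotation $\al\mapsto e^{it}\al$ multiplies $m_{r_j,r_k}$, $m_{r_j,l_k}$,
$m_{l_j,l_k}$ by $e^{-it}$, $1$, $e^{it}$, respectively.

Let $x,y$ have levels $j\le k$. Expanding $U^d$ over paths, we see that
$(x,U^dy)$ vanishes if $k-j>|d|$. In general it is $\rho_j\cdots\rho_{k-1}$
times a polynomial of degree at most $|d|$ in the coordinates within distance
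$|d|$ of $j$. For $i\ge k$, the terms involving sites $>i$ are divisible by
$\rho_i^2$. For $i<j$, so are the terms involving sites $<i$.

A site $a$ is a \emph{cut} if $|\al_a|=1$. Consecutive cuts $a$ and $a+n$ bound
a \emph{block} of size $n$. Write $\al_a=e^{i\sigma}$, and let
$\mu=\sum\mu_s\delta_{z_s}$ be the probability measure with Verblunsky
coefficients $-\bar\al_a\al_{a+1+j}$, $0\le j<n$. We call the $z_s$ the
\emph{eigenvalues} of the block. By Verblunsky's theorem \cite{Simon,KN}, the
functions
\[
\sigma,\qquad \theta_s,\qquad p_s-p_t
\]
parametrize the manifold $S^1\times\ID^{n-1}\times S^1$ of such blocks, up to
relabeling. We call them the \emph{spectral variables}. The right end is given by
\begin{equation}\label{end}
\al_{a+n}=\al_a\prod_s(-\bar z_s).
\end{equation}
A \emph{block sequence} is a point of $\Omega$ with a distinguished block,
outside which every site is a cut. The block sequences whose block contains a
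given finite set of sites in its interior are dense in $\Omega$.

In calculations we translate and rotate so that $a=-1$ and $\al_{-1}=-1$. Let
$\Phi_j$ and $\phi_j$ be the monic and orthonormal polynomials of $\mu$, so that
$z\phi_j=\rho_j\phi_{j+1}+\bar\al_j\phi_j^*$. Let $\hat\mu$ be the lift of $\mu$
under $z=\ze^2$ that is invariant under $\ze\mapsto-\ze$. Fix a branch of
$\ze^{1/2}$, and identify
\begin{equation}\label{rl}
r_j=\ze^{1/2-j}\phi_j(\ze^2),\qquad
l_j=\bar r_j=\ze^{-1/2-j}\phi_j^*(\ze^2),\qquad 0\le j<n.
\end{equation}
These functions form an orthonormal basis of $L^2(\hat\mu)$, because odd
functions have integral zero and $\phi_k$ is orthogonal to polynomials of lower
degree. By the recurrence, $U$ becomes multiplication by $\ze$. Hence
$dm_{x,y}=xy\,d\hat\mu$.

To a coordinate $u$ at site $j$ we attach two basis vectors:
\[
u^-=r_j,\ u^+=r_{j+1}\ \text{ if }u=\bar\al_j;\qquad
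u^-=l_j,\ u^+=l_{j+1}\ \text{ if }u=\al_j .
\]
Inside a block, $u^-u^+$ is a Laurent polynomial in $z=\ze^2$. By density, the
odd moments of $m_{u^-,u^+}$ vanish on all of $\Omega$. Put
$\tau_k=\log\|\Phi_k\|^2$, so that $\tau_{k+1}-\tau_k=\log\rho_k^2$. Under any
variation of the atoms and masses of $\mu$,
\begin{equation}\label{var}
\delta u=\rho_j\int u^-u^+\,\delta\mu,\qquad \delta\tau_k=\int r_kl_k\,\delta\mu .
\end{equation}
The second formula holds because $\delta\Phi_k\perp\Phi_k$. For the first, vary
the orthogonality relations of $\Phi_{j+1}$ to get
\[
\int\overline{\phi_j^*}\,\Phi_{j+1}\,\delta\mu
=-\int\overline{\phi_j^*}\,\delta\Phi_{j+1}\,d\mu
=-\|\Phi_j\|\,\delta\Phi_{j+1}(0)=\|\Phi_j\|\,\delta\bar\al_j .
\]

\subsection{Flows and bivectors}

For $f\in C(S^1)$ and a coordinate $u$ at site $j$, define vector fields by
\begin{equation}\label{X}
X_fu=\rho_j\int f(\ze^2)\,dm_{u^-,u^+}(\ze),\qquad
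Y\al_j=i\al_j,\quad Y\bar\al_j=-i\bar\al_j .
\end{equation}
By \eqref{var}, on each block
\begin{equation}\label{Xb}
X_f=\sum_sf(z_s)\,\p_{p_s},\qquad Y=\p_\sigma .
\end{equation}
The $X_f$ with $f$ a real trigonometric polynomial are therefore the flows of
the AL hierarchy \cite{KN}. From \eqref{U} one finds $X_1=0$,
$X_z\al_j=-\rho_j^2\al_{j-1}$ and $X_{1/z}\al_j=\rho_j^2\al_{j+1}$. So
\eqref{AL} is the flow of $X_{2\sin\theta}$.

For these $f$, the function $X_fu$ is a polynomial divisible by $\rho_j^2$.
Hence $X_f$ is locally Lipschitz in $\ell^\infty$, and it has a global flow on
$\Omega$ which fixes the entries at cuts. By \eqref{var} and density,
\begin{equation}\label{Xrho}
X_f\rho_j^2=\la_j\rho_j^2,\qquad
\la_j=\int f(\ze^2)\,\bigl(dm_{r_{j+1},l_{j+1}}-dm_{r_j,l_j}\bigr).
\end{equation}
A prime on a function on $S^1$ will denote $d/d\theta$.

\begin{defn}
A \emph{bivector} assigns to each pair of coordinates a function
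$\{u,v\}\in C(\Omega)$, with $\{u,v\}=-\{v,u\}$ and
$\overline{\{u,v\}}=\{\bar u,\bar v\}$. It is extended by the chain rule to
functions of finitely many coordinates. A bivector is
\begin{itemize}
\item \emph{smooth} if each $\{u,v\}$ is $C^\infty$, up to the boundary, in
every finite set of variables;
\item \emph{sublinear} if $\sup_\Omega|\{u,\al_k\}|=o(|k|)$ as $|k|\to\infty$,
for each coordinate $u$;
\item \emph{preserved} by a polynomial vector field $X$ if, along every
trajectory and for all coordinates $P,Q$,
\begin{equation}\label{inv}
\tfrac{d}{dt}\{P,Q\}=\{XP,Q\}+\{P,XQ\}.
\end{equation}
\end{itemize}
\end{defn}
By the chain rule, \eqref{inv} then holds for all locally defined smooth
functions $P,Q$ of finitely many coordinates.

\section{Poisson brackets for Verblunsky coefficients}\label{S:3}

For $h\in C^1(S^1)$ consider the divided difference
\[
D_h(\ze,\om)=\bigl(h(\ze^2)-h(\om^2)\bigr)\,c(\ze,\om).
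\]
It is continuous and symmetric, and $|D_h|\le4\|h'\|_\infty$. We regard
\eqref{GN} as a bracket on blocks for which $\sigma$ is a Casimir.

\begin{theorem}\label{T:formula}
Let $h\in C^1(S^1)$ be real. On a block with cuts $a$ and $a+n$, the bracket of
coordinates $u,v$ at sites $j,k$, where $a\le j\le k\le a+n$, is
\begin{equation}\label{main}
\begin{aligned}
\{u,v\}_h={}&\rho_j\rho_k\iint D_h\,
\bigl(dm_{u^-,v^-}\otimes dm_{u^+,v^+}-dm_{u^-,u^+}\otimes dm_{v^-,v^+}\bigr)\\
&+2\,(X_hu)(Yv)
+\tfrac12\{u,v\}_{AL}\int h(\ze^2)\,\bigl(dm_{r_k,l_k}+dm_{r_{k+1},l_{k+1}}\bigr).
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
If $j=a$, both sides vanish. If $k=a+n$, both equal $2(X_hu)(Yv)$, by
\eqref{end} and \eqref{Xb}. So let $j$ and $k$ be interior sites. The two sides
behave in the same way under rotation and under complex conjugation. We may
therefore use \eqref{rl} and take $v=\bar\al_k$.

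Write $K^t(\ze,\om)=K(\om,\ze)$, and put
\[
\Psi=(u^-u^+)(\ze)\,(v^-v^+)(\om),\qquad E=(u^-v^-)(\ze)\,(u^+v^+)(\om).
\]
The Laurent polynomials $\Psi,\Psi^t,E,E^t$ agree on the diagonal, so
$c=c(\ze,\om)$ times the difference of any two is a Laurent polynomial. By
\eqref{GN} and \eqref{var},
\[
\{u,v\}_h=\rho_j\rho_k\iint h(\ze^2)\,c(\ze^2,\om^2)\,(\Psi-\Psi^t)\,
d\hat\mu\,d\hat\mu .
\]
Here the pairs with $\ze^2\ne\om^2$ account for $\{p_s,p_t\}_h$, and those with
$\ze^2=\om^2$ for $\{\theta_s,p_s\}_h$. Since
$2c(\ze^2,\om^2)=c(\ze,\om)+c(\ze,-\om)$, we may replace $c(\ze^2,\om^2)$ by
$c$. Split $\Psi-\Psi^t=(\Psi-E)+(E-\Psi^t)$ and exchange the variables in the
second part. Its integrand becomes
$h(\om^2)c\,(\Psi-E^t)=(h(\ze^2)c-D_h)(\Psi-E^t)$. Hence
\begin{equation}\label{split}
\{u,v\}_h=\rho_j\rho_k\iint
\bigl[D_h\,(E-\Psi)+h(\ze^2)\,c\,(2\Psi-E-E^t)\bigr]\,d\hat\mu\,d\hat\mu .
\end{equation}
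The first summand gives the first line of \eqref{main}.

To evaluate the second, define for basis vectors $x,y,e$
\[
T(x,y;e)(\ze)=\int\frac{\ze+\om}{\ze-\om}
\bigl[x(\ze)y(\om)-x(\om)y(\ze)\bigr]e(\om)\,d\hat\mu(\om).
\]
Then
\begin{equation}\label{inner}
\int c\,(2\Psi-E-E^t)\,d\hat\mu(\om)
=i\,u^-\,T(u^+,v^-;v^+)+i\,u^+\,T(u^-,v^+;v^-).
\end{equation}
We use two identities. The first holds already for the integrands:
\begin{equation}\label{cyc}
T(x,y;e)+T(y,e;x)+T(e,x;y)=0 .
\end{equation}
The second holds when $x$ and $y$ have levels at most $m$:
\begin{equation}\label{lead}
T(x,y;e)=\pm\bigl[(y,e)\,x-(x,e)\,y\bigr],\qquad
\text{with $+$ for $e=r_m$ and $-$ for $e=l_m$.}
\end{equation}
To see this, note that the basis vectors of level at most $m$ span the same
space as $\om^{-m-1/2},\dots,\om^{m+1/2}$. Among them only $r_m$ contains the
highest power, and only $l_m$ the lowest. Multiplying the square bracket by
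$\frac{\ze+\om}{\ze-\om}$ keeps it in this space, reverses the sign of its
highest coefficient, and preserves its lowest. Pairing with $e$ gives
\eqref{lead}.

Let $x$ have level at most $k$. From \eqref{cyc} and \eqref{lead},
\[
T(r_k,l_k;x)=2x-(x,r_k)l_k-(x,l_k)r_k,\qquad
T(x,r_{k+1};r_k)=T(r_k,r_{k+1};x).
\]
Substituting $\rho_kr_{k+1}=\ze r_k-\bar\al_kl_k$, we obtain
\begin{align*}
\rho_kT(r_k,r_{k+1};x)
&=-\bigl[\ze(x,r_k)+\bar\al_k(x,l_k)\bigr]r_k-\bar\al_kT(r_k,l_k;x)\\
&=-2\bar\al_kx-\rho_k(x,r_k)\,r_{k+1}.
\end{align*}
Also $T(u^+,v^-;v^+)=-(u^+,v^+)v^-$ by \eqref{lead}. So $\rho_k$ times
\eqref{inner} equals
\begin{equation}\label{last}
2(Yv)\,u^-u^+-i\rho_k\bigl[(u^+,v^+)\,u^-v^-+(u^-,v^-)\,u^+v^+\bigr].
\end{equation}
Both pairings are $1$ if $u=\al_k$, and $0$ otherwise. Multiplying by
$\rho_jh(\ze^2)$ and integrating gives the second line of \eqref{main}.
\end{proof}

\section{The extended bracket for infinite sequences}\label{S:4}

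Formula \eqref{main} makes sense at every point of $\Omega$. We take it as the
definition of $\{u,v\}_h$ for $j\le k$, and use skew-symmetry for $j>k$.

Call a triple $(h,b,B)$ of real functions \emph{admissible} if $h\in C^1(S^1)$,
$b\in C(S^1)$, and $B=-B^t\in C(S^1\times S^1)$. For coordinates $u,v$ at sites
$j,k$, set
\begin{equation}\label{full}
\begin{aligned}
\{u,v\}_{h,b,B}={}&\{u,v\}_h+(Yu)(X_bv)-(X_bu)(Yv)\\
&+\rho_j\rho_k\iint B(\ze^2,\om^2)\,dm_{u^-,u^+}(\ze)\,dm_{v^-,v^+}(\om).
\end{aligned}
\end{equation}
Adding a constant to $b$, or a function $g(z)-g(w)$ to $B$, does not change
\eqref{full}. We identify triples that differ in this way.

These coefficients may depend on infinitely many variables. We therefore work in
the algebra $\mathcal A\subset C(\Omega)$ obtained by completing the polynomials
in the family of norms
\[
\|P\|_r=\sum_{q\le r}\ \sum_{u_1,\dots,u_q}\ \sup_\Omega
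|\p_{u_1}\cdots\p_{u_q}P|,\qquad r\ge0 .
\]

\begin{theorem}\label{T:ext}
For every admissible triple, \eqref{full} is a bivector with uniformly bounded
coefficients, preserved by $Y$ and by the AL hierarchy. On each block its only
nonzero brackets in the variables $\sigma,\theta,p$ are, for $s\neq t$,
\begin{equation}\label{spec}
\{\theta_s,p_s\}=2h(z_s),\quad \{\sigma,p_s\}=b(z_s),\quad
\{p_s,p_t\}=\bigl(h(z_s)+h(z_t)\bigr)c(z_s,z_t)+B(z_s,z_t).
\end{equation}
For smooth triples, \eqref{full} defines pairwise compatible Poisson brackets on
$\mathcal A$. The triple $(1,0,0)$ gives \eqref{ALb}.
\end{theorem}

\begin{proof}
The measures $m_{x,y}$ are bounded and weak-$*$ continuous, and hence so are
their products. The coefficients are therefore continuous, and
\begin{equation}\label{bound}
|\{u,v\}_{h,b,B}|\le C\bigl(\|h\|_{C^1}+\|b\|_\infty+\|B\|_\infty\bigr).
\end{equation}
Theorem~\ref{T:formula} and \eqref{var} give \eqref{spec}. Reality, and
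skew-symmetry for $j=k$, follow by density.

The bracket \eqref{spec} obeys the Jacobi identity. Indeed, let $P,Q,R$ be
distinct members of the list $\sigma,\theta_s,p_s$. Then $\{Q,R\}$ depends only
on those $\theta_s$ for which $p_s$ is $Q$ or $R$, and $P$ commutes with these.
So $\{P,\{Q,R\}\}=0$. The fields \eqref{Xb} preserve \eqref{spec}, since its
coefficients depend only on $\theta$ and $\{f(z_s),p_t\}+\{p_s,f(z_t)\}=0$.

Suppose that $h,b,B$ are trigonometric polynomials. By the path expansion, the
coefficients \eqref{full} are polynomials. Each instance of the Jacobi identity
or of \eqref{inv} then involves finitely many sites. It holds on large blocks,
and hence everywhere. By \eqref{bound}, the integrated form of \eqref{inv}
extends to all admissible triples.

Now extend \eqref{full} complex-linearly in the triple, and take a single
Fourier mode of degree at most $d$, where $d\ge1$. Each coefficient is a
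polynomial of degree $O(d)$ in $O(d)$ variables, with supremum $O(d)$. We use
the Markov inequality $\sup|\nabla P|\le(\deg P)^2\sup|P|$ for real polynomials
on a disk \cite{Kel}. It gives $\|\{u,v\}\|_r\le C_rd^{3r+1}$, uniformly in
$u,v$. Summing Fourier series, we find for smooth triples that
\[
\|\{P,Q\}_{h,b,B}\|_r\le C_r\,\|(h,b,B)\|_{C^{N(r)}}\,\|P\|_{r+1}\|Q\|_{r+1}
\]
for some $N(r)$. So the bracket is defined on $\mathcal A$, and the Jacobi
identity passes to the limit. Compatibility follows because \eqref{full} is
linear in the triple.
\end{proof}

For $b=0$, the phase $\sigma$ is a Casimir of \eqref{spec}. The kernel $B$
therefore enlarges the family of \cite{GN} already on $n\times n$ CMV matrices,
$n\ge3$.

\begin{coro}
For smooth $h$, the bracket $\{\cdot,\cdot\}_h$ induces a Poisson bracket on
semi-infinite sequences $(\al_j)_{j\ge0}$ with $\al_{-1}=-1$. Formula
\eqref{Cara} holds for distinct $z,w\in\ID$ and every probability measure on
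$S^1$.
\end{coro}

\begin{proof}
Let $\al_{-1}=-1$, and let $u,v$ be coordinates at sites $\ge0$. Then
$\{\al_{-1},u\}_h=\{\bar\al_{-1},u\}_h=0$, and $\{u,v\}_h$ does not depend on
the sites $<-1$. This gives the first claim. The function
$F(z)=1+2\sum_{d\ge1}z^d(l_0,U^{-2d}r_0)$ belongs to $\mathcal A$, by the Markov
inequality. Both sides of \eqref{Cara} are thus continuous in $\al$. They agree
on blocks by \cite{GN}, since $\{\rho_j^2,\cdot\}_h=0$ at a cut $j$.
\end{proof}

We next find the Hamiltonians on
$\Omega_2=\{\al\in\ell^2(\ZZ):|\al_j|<1\text{ for all }j\}$. For a smooth
function $g=\sum g_mz^m$, let $\tilde g=-i\sum\operatorname{sgn}(m)g_mz^m$ be
its conjugate function, and put
\[
V_g=g_0Y+X_{\tilde g},\qquad
I_g=-\frac{g_0}2\sum_j\log\rho_j^2
-\sum_{m\ne0}\frac{g_m}{2|m|}\sum_j(l_j,U^{2m}r_j).
\]
In this notation \eqref{AL} is the flow of $V_{2\cos\theta}$.

\begin{theorem}\label{T:ham}
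Let $h,b,B$ and $g$ be smooth. At every point of $\Omega_2$ the matrix
\eqref{full} is a bounded operator on $\ell^2$, the differential $dI_g$ lies in
$\ell^2$, and
\begin{equation}\label{Len}
\{I_g,u\}_{h,b,B}=V_{hg}\,u
\end{equation}
for every coordinate $u$. In particular, if $h$ has no zeros, then every flow
$V_g$ is Hamiltonian, with Hamiltonian $I_{g/h}$.
\end{theorem}

\begin{proof}
Consider single Fourier modes of degree at most $d$. The matrix \eqref{full} is
then the sum of two parts. The first is a band matrix whose width and entries
are $O(d)$. The second is, on each side of the diagonal, a combination with
constant coefficients of $O(d)$ products $(Zu)(Z'v)$, where $Z,Z'$ are among $Y$
and $X_{z^q}$, $|q|\le d$. These fields vanish at $\al=0$, so the Markov
inequality gives $\|Z\al\|_2\le Cd^3\|\al\|_2$. The second part is therefore
Hilbert-Schmidt, and the operator norm grows polynomially in $d$.

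For $m\ne0$, the polynomial $(l_j,U^{2m}r_j)$ is rotation invariant and vanishes
at $\al=0$, so it vanishes there to second order. It follows in the same way
that $dI_g$ is a continuous map $\Omega_2\to\ell^2$, with polynomial bounds in
the degree. It now suffices to prove \eqref{Len} for single modes and finitely
supported $\al$.

First let $g=z^m$ with $m\ne0$. Let $N$ be large, let the support of $\al$ and
the site of $u$ lie in $[-N/2,N/2]$, and create a block by setting
$\al_{\pm N}=1$. The part $I^N$ of $I_g$ with $-N<j\le N$ equals
$-\frac1{2|m|}\sum_sz_s^m$ on this block. So $\{I^N,u\}=X_{h\tilde g}u$ by
\eqref{spec}. The differential $dI^N$ differs from $dI_g(\al)$ by a covector
that is supported near $\pm N$ and independent of $\al$. This covector pairs
with $du$ only through the products $(Zu)(Z'v)$. Hence $\{I_g,u\}=V_Gu$, for one
Laurent polynomial $G$ and all such $\al$ and $u$.

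We identify $G$ by linearizing at $\al=0$. To leading order, \eqref{U} and
\eqref{main} give
\[
I_g\approx\tfrac12\sum_{k,q}g_{k-q}\bar\al_k\al_q,\quad
V_G\al_j\approx i\sum_qG_{j-q}\al_q,\quad
\{\al_j,\bar\al_k\}\approx-2ih_{j-k},\quad \{\al_j,\al_k\}\approx0 .
\]
Therefore $G=hg$.

Now let $g=1$. Then $dI_1=\frac12d(\tau_{-N}-\tau_N)$, where $\tau$ is indexed
by level and computed in a much larger block. The measures $m_{r_k,l_k}$ with
$k=\pm N$ agree with normalized arc length in all the moments that occur. So
$X_fI_1=0$ for the relevant $f$, and $b$ and $B$ do not contribute.

By \eqref{var}, formulas \eqref{split} and \eqref{inner} apply to $\tau_k$, with
the pair $r_k,l_k$ as its vectors and with no factor $\rho$. The term $D_hE$
integrates to zero for large $N$. The mean of $D_h$ in one variable is
$-\tilde h$ at the square of the other. For $\{\tau_{-N},u\}$, the calculation
leading to \eqref{last} is unchanged. For $\{u,\tau_N\}$, the two terms of
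\eqref{inner} cancel by \eqref{lead}. Thus
\[
\{\tau_{-N},u\}=X_{\tilde h}u+2h_0Yu,\qquad \{u,\tau_N\}=X_{\tilde h}u,
\]
and $\{I_1,u\}=V_hu$.
\end{proof}

\section{Classification of the invariant brackets}\label{S:5}

\begin{theorem}\label{T:class}
\textup{(a)} Fix one nonconstant real trigonometric polynomial $f$, for example
$f=2\sin\theta$. A smooth sublinear bivector is preserved by $X_f$ if and only
if it equals $\{\cdot,\cdot\}_{h,b,B}$ for a smooth admissible triple.

\textup{(b)} An arbitrary bivector is preserved by all the flows $X_f$ of the AL
hierarchy if and only if it equals $\{\cdot,\cdot\}_{h,b,B}$ for an admissible
triple.

In both cases the triple is unique.
\end{theorem}

\begin{coro}
Every smooth sublinear bivector preserved by \eqref{AL} is a translation
invariant Poisson bracket, and is preserved by the whole hierarchy. Any two such
brackets are compatible.
\end{coro}

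The ``if'' statements are contained in Theorem~\ref{T:ext}, and uniqueness
follows from \eqref{spec}. For the converse, we fix a bivector that is invariant
as in (a) or (b). We restrict it to blocks, and then compare blocks of different
sizes by letting them break apart.

\subsection{Restriction to blocks}

A point of the closure $S^1\times\overline{\ID}{}^{n-1}\times S^1$ of the
manifold of blocks is a row of smaller blocks, with $n$ eigenvalues in all. We
call it a \emph{corner} if all of these blocks have size one. The eigenvalue at
level $s$ is then $z_s=-\bar\al_s\al_{s-1}$. Part (i) of the next lemma is a
unitary version of the bidiagonal coordinates of Leite, Saldanha and Tomei
\cite{LST}.

\begin{lemma}\label{L:chart}
Consider a point of the closure with distinct eigenvalues.

\textup{(i)} If it is a corner, then $\sigma$, $\theta_s$ and
$y_s=e^{p_{s+1}-p_s}$ extend to smooth coordinates near it, and $y_s/\rho_s^2$
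is smooth and positive.

\textup{(ii)} Suppose that it consists of two blocks, and let $J$ index the
eigenvalues of the left one. Put
\[
\sigma^J=\sigma-\sum_{i\in J}\theta_i,\qquad
p_s^J=p_s+\sum_{i\in J}\log|z_s-z_i|^2\quad(s\notin J).
\]
Then the functions
\begin{equation}\label{list}
\sigma,\ \theta_s,\ p_s-p_t\quad(s,t\in J);\qquad
\sigma^J,\ \theta_s,\ p_s^J-p_t^J\quad(s,t\notin J)
\end{equation}
extend smoothly near the point. On the face where the block is split, they are
the spectral variables of the left and right blocks, up to additive constants.
\end{lemma}

\begin{proof}
Let $a=-1$. The power sums $\sum_sz_s^d=\sum_{j=0}^{n-1}(l_j,U^{2d}r_j)$ are
polynomials, so distinct eigenvalues are smooth. Let $\mu_{j,s}$ be the mass of
$m_{r_j,l_j}$ on $\{\ze^2=z_s\}$. It is smooth as well, since it is obtained
from the moments by solving a Vandermonde system. In the interior,
\begin{equation}\label{mass}
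\mu_s\,|\Phi_j(z_s)|^2=\rho_0^2\cdots\rho_{j-1}^2\,\mu_{j,s}.
\end{equation}
If $j-1$ is a cut, the zeros of $\Phi_j$ are the eigenvalues to its left.

At a corner, $\mu_{s,s}=1$ and $\Phi_s(z_s)\ne0$. So \eqref{mass} shows that
$y_s/\rho_s^2$ is smooth and positive. Since $\sigma$ and the $\theta_s$ are
local coordinates on the torus of corners, (i) follows. For (ii), use
\eqref{end}, and use \eqref{mass} with $j=0$ and $j=|J|$. On the face,
$\mu_{0,s}$ and $\mu_{|J|,s}$ are the masses of the two blocks.
\end{proof}

In case (a), the next proof uses the nonresonance and flatness argument for
smooth contractions that goes back to Sternberg \cite{St}.

\begin{lemma}\label{L:tan}
If $j$ is a cut of $\al$, then $\{\rho_j^2,u\}(\al)=0$ for every coordinate $u$.
\end{lemma}

\begin{proof}
By density we may assume that $\al$ has two adjacent blocks, with cuts $a<j<a'$,
that all sites outside them are cuts, and that the site of $u$ lies in $[a,a']$.
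The two blocks and their two neighbors of size one have eigenvalues
$z_a,\dots,z_{a'+1}$. These can be perturbed independently, so we may take them
generic.

Let $\xi$ be the vector with entries $\{\rho_j^2,u\}$, where $u$ runs over the
coordinates at sites in $[a,a']$. The terms of $X_fu$ that involve other sites
are divisible by $\rho_a^2$ or $\rho_{a'}^2$. So, as long as $a,j,a'$ are cuts,
\eqref{inv} and \eqref{Xrho} give a closed linear system
\begin{equation}\label{lin}
\dot\xi=(\la_j+A)\,\xi,\qquad A_{uv}=\p_v(X_fu).
\end{equation}

In case (a), take the numbers $f(z_i)$ linearly independent over $\mathbb Q$,
and label the eigenvalues so that $f$ decreases within each of the two blocks.
By Lemma~\ref{L:chart}(i), the trajectory of $\al$ converges exponentially to
the corresponding corner. At that corner $\la_i=f(z_{i+1})-f(z_i)$, and the
eigenvalues of $A$ are $0$ and $\la_a,\dots,\la_{a'}$.

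With $\sigma$ and $\theta$ fixed, $\xi$ is a smooth function of the $y_i$, where
$a<i<a'$ and $i\ne j$. In these variables $X_f=\sum\la_iy_i\p_{y_i}$, with the
corner values of the $\la_i$. If $y^\nu$ occurred in the lowest order part of
the Taylor series of $\xi$, then \eqref{lin} would force
$\sum_{i\ne j}\nu_i\la_i$ to equal $\la_j$ or some $\la_j+\la_k$. This
contradicts rational independence. So $\xi$ is flat at $y=0$, and along the
trajectory it decays faster than any exponential. A nonzero solution of a linear
system with bounded coefficients cannot do this. Hence $\xi=0$.

In case (b), choose $f$ with $f'=0$ at all the $z_i$, and with the values
$0,1,2,3$ on the eigenvalues of the four blocks, from left to right. Then $\al$
is a fixed point. By \eqref{Xrho}, the linearization acts as the identity on
$d\rho_a^2$, $d\rho_j^2$ and $d\rho_{a'}^2$. By \eqref{Xb}, it is zero modulo
these three covectors. So $A$ has eigenvalues $0$ and $1$, while $\la_j=1$. Now
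$(1+A)\xi=0$ gives $\xi=0$.
\end{proof}

By Lemma~\ref{L:tan}, once the outside entries are fixed, the bivector restricts
to the closed manifold of blocks and to each of its faces. The restriction still
satisfies \eqref{inv}. In particular, brackets of spectral variables are well
defined. At this stage they may depend on the position of the block and on all
the outside entries.

\begin{lemma}\label{L:p}
On block sequences, the brackets of spectral variables do not depend on the
masses.
\end{lemma}

\begin{proof}
Let $P,Q$ be spectral variables. Then $X_fP$ is $0$ or $f(z_s)-f(z_t)$. In case
(b), choose $f$ with arbitrary values and zero derivative at the eigenvalues. By
\eqref{inv}, $\{P,Q\}$ is constant along the flow, which is an arbitrary
translation of $p$.

In case (a), we have $X_f^2P=X_f^2Q=0$, so $\{P,Q\}$ is a polynomial in time
along each trajectory. Near a corner, Lemma~\ref{L:tan} and smoothness show that
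$\{y_s,\cdot\}$ is divisible by $y_s$, and $\{y_s,y_t\}$ by $y_sy_t$. Hence
$\{P,Q\}$ extends continuously to $y=0$. If the $f(z_s)$ are distinct, all
trajectories with given $\sigma$ and $\theta$ converge to the same corner. The
polynomial is then constant, and equal to the value at that corner. The
remaining $\theta$ follow by continuity.
\end{proof}

\begin{lemma}\label{L:split}
Replace the block of a block sequence $\al$ by two adjacent blocks that together
have the same eigenvalues, keeping the two ends and all outside entries. Then
the brackets of the spectral variables of the two new blocks equal the brackets
at $\al$ of the corresponding functions \eqref{list}.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L:chart}(ii) and \ref{L:tan}, the former are limits of brackets
of the functions \eqref{list} at interior points. By Lemma~\ref{L:p}, for fixed
outside entries these are continuous functions of $\sigma$ and $\theta$ alone.
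\end{proof}

\subsection{Independence of the surrounding lattice}

The next step is where the infinite lattice is essential. It uses a topological
form of the Hewitt-Savage argument \cite{HS}.

\begin{lemma}\label{L:univ}
Let $P,Q$ be spectral variables that involve only the indices $1,\dots,q$. On
blocks with one further eigenvalue $z_0$, let $P^0,Q^0$ be obtained by the
substitution
\[
\sigma\mapsto\sigma-\theta_0,\qquad p_s\mapsto p_s+\log|z_s-z_0|^2 .
\]
Suppose that $\{P^0,Q^0\}=\{P,Q\}$ on all block sequences of size $q+1$. Then,
on all block sequences of size at least $q$, the bracket $\{P,Q\}$ is one and
the same continuous function of $z_1,\dots,z_q$.
\end{lemma}

\begin{proof}
Fix $z_1,\dots,z_q$. Given $a\in\ZZ$ and $\gamma\in(S^1)^\ZZ$, insert into
$\gamma$ at site $a$ a block with these eigenvalues:
\[
\al_j=\gamma_j\quad(j\le a),\qquad
\al_{j+q}=\gamma_j\prod_{s=1}^q(-\bar z_s)\quad(j\ge a).
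\]
Let $\kappa_a(\gamma)$ be the resulting value of $\{P,Q\}$. It is continuous in
$\gamma$. The surrounding blocks have size one and eigenvalues
$\eta_j=-\bar\gamma_j\gamma_{j-1}$. Those with $j>a$ lie to the right.

By Lemma~\ref{L:split}, an extra eigenvalue of a larger block can be split off
to the right without changing $\{P,Q\}$. Repeating this, we see that every value
of $\{P,Q\}$ has the form $\kappa_a(\gamma)$. The extra eigenvalues can be split
off in any order. Hence $\kappa_a$ is invariant under finite permutations of
$(\eta_j)_{j>a}$, first for generic $\gamma$ and then for all $\gamma$. A
sequence whose terms are dense in $S^1$ has a dense orbit under these
permutations. So $\kappa_a$ does not depend on $(\gamma_j)_{j>a}$.

Now take a block with the single extra eigenvalue $z_0=\eta_{a+1}$. Splitting it
off to the right gives $\{P,Q\}=\kappa_a(\gamma)$. Splitting it off to the left
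gives $\{P^0,Q^0\}=\kappa_{a+1}(\gamma)$. By the hypothesis and continuity, all
the $\kappa_a$ coincide. Their common value is independent of $(\gamma_j)_{j>a}$
for every $a$. Being continuous in the product topology, it is constant.
\end{proof}

\begin{lemma}\label{L:diag}
On block sequences of size at least $3$, we have
$\{\theta_s,\cdot\}=2H_s\,\p_{p_s}$ for some functions $H_s$.
\end{lemma}

\begin{proof}
Since labels are arbitrary, we must show that $\{\theta_3,Q\}=0$ when $Q$ is
$\theta_1$, $\sigma$ or $p_1-p_2$.

In case (b), choose $f$ with $f(z_s)=0$ and $f'(z_s)=\delta_{s3}$. The sequence
is a fixed point, and \eqref{inv} with $P=p_3-p_1$ reads $0=\{\theta_3,Q\}$.

In case (a), fix $z_1,z_2$ and consider a block with cuts $0$ and $n$. By
Lemma~\ref{L:split} with $J=\{1,2\}$, we may evaluate $\sum_s\{\theta_s,Q\}$
after splitting off a fixed block of size two on the left. There $Q$, $\theta_1$
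and $\theta_2$ are fixed functions of $\al_0,\al_1,\al_2$. By \eqref{end},
$\sum_s\theta_s=\arg\al_0-\arg\al_n+\text{const}$. Sublinearity therefore gives
\begin{equation}\label{on}
\sum_{s=3}^n\{\theta_s,Q\}=o(n),\qquad\text{uniformly in }z_3,\dots,z_n .
\end{equation}
Suppose that Lemma~\ref{L:univ} applies to the pair $\theta_3,Q$, with $q=3$. If
$z_3,\dots,z_n$ tend to a common point different from $z_1,z_2$, then all terms
in \eqref{on} have the same limit, which does not depend on $n$. So this limit
is zero, and $\{\theta_3,Q\}=0$.

The lemma applies trivially to $Q=\theta_1$, so the $\theta_s$ commute. It then
applies to the other two choices, because $Q^0-Q$ is a function of $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
Let $P,Q$ be any spectral variables with indices in $1,\dots,q$, where $q\ge2$.
The differences $P^0-P$ and $Q^0-Q$ are functions of $\theta$. By
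Lemma~\ref{L:diag} they commute, and
\[
\{P^0-P,Q\}=\sum_{s=1}^q2H_s\,c(z_s,z_0)\,(\p_{p_s}P)(\p_{p_s}Q).
\]
This is symmetric in $P$ and $Q$, so $\{P^0,Q^0\}=\{P,Q\}$. Thus
Lemma~\ref{L:univ} applies to every pair.

It follows that $2H_1=\{\theta_1,p_1-p_2\}=\{\theta_1,p_1-p_3\}$ depends only on
$z_1$. Write $H_s=h(z_s)$. Likewise $\{\sigma,p_1-p_2\}$ is a function of
$z_1,z_2$ which is additive, in the sense that its values at $(z_1,z_2)$ and
$(z_2,z_3)$ add up to its value at $(z_1,z_3)$. So it equals $b(z_1)-b(z_2)$.
The functions $h$ and $b$ are continuous, and in case (a) they are smooth.

It remains to find $B$, and to control what happens when eigenvalues collide.
For a kernel $K$ put
\[
\Delta K=K(z_1,z_3)-K(z_1,z_4)-K(z_2,z_3)+K(z_2,z_4).
\]
Place two blocks of size two side by side, with equal masses and with eigenvalues
$z_1,z_2$ and $z_3,z_4$. Fix their position, the left end and the outside
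entries. Let $\Sigma(z_1,z_2;z_3,z_4)$ be the bracket of their two logarithmic
mass ratios. This function is continuous wherever $z_1\ne z_2$ and $z_3\ne z_4$,
\emph{even if the two blocks share an eigenvalue}. In case (a) it is smooth
there. For four distinct points, Lemmas~\ref{L:split} and \ref{L:diag} give
\begin{equation}\label{Sig}
\Sigma=\{p_1-p_2,p_3-p_4\}-\Delta\bigl[2h(z)c(z,w)\bigr].
\end{equation}

The bracket in \eqref{Sig} may be computed in any block that contains the four
points. Hence $\Sigma$ is antisymmetric and additive in each pair of arguments,
first for distinct points and then wherever it is defined. So, with auxiliary
points $x,x'$, it equals $\Delta[\Sigma(z,x;w,x')]$ away from these points. This
extends $\Sigma$ to $(S^1)^4$ with the same regularity. We conclude that
$\Sigma=\Delta S$, where $S(z,w)=\Sigma(z,1;w,1)$ is continuous on
$S^1\times S^1$, and smooth in case (a).

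Put $B=\frac12(S-S^t)$. The bracket in \eqref{Sig} changes sign when the two
pairs are exchanged. Separating symmetric and antisymmetric parts, we get
\begin{gather}
\Delta\bigl[S+S^t+2\bigl(h(z)-h(w)\bigr)c(z,w)\bigr]=0,\label{sym}\\
\{p_1-p_2,p_3-p_4\}=\Delta\bigl[\bigl(h(z)+h(w)\bigr)c(z,w)+B\bigr].\label{anti}
\end{gather}
In \eqref{sym}, fix $z_2,z_4$ and let $z_1,z_3$ tend to a third point. We see
that the difference quotient of $h$ extends continuously to the diagonal. Hence
$h\in C^1$, and $(h,b,B)$ is admissible.

Subtract $\{\cdot,\cdot\}_{h,b,B}$ from the given bivector, and consider the
difference on a block of size at least $4$. All brackets involving $\sigma$ or
$\theta$ vanish. By \eqref{anti}, so does $\{p_1-p_2,p_3-p_4\}$ for any four
distinct indices. The remaining brackets $K_{123}=\{p_1-p_2,p_2-p_3\}$ are
alternating in their indices, and they do not change when one index is replaced
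by an unused one. Therefore
\[
K_{123}=K_{423}=K_{413}=K_{213}=-K_{123},
\]
and they vanish too. The two bivectors thus agree on all large blocks, and by
density they agree on $\Omega$.
\end{proof}

\begin{remark}
The condition $o(|k|)$ in (a) cannot be weakened to $O(|k|)$. Let $Z$ generate
$\al_j\mapsto e^{ijt}\al_j$. On a block, $Z=a\,\p_\sigma-\sum_s\p_{\theta_s}$,
so $[X_f,Z]=X_{f'}$. Hence $X_f$ preserves the bivector $Z\wedge X_{f'}$. Its
coefficients are polynomials that grow linearly along the lattice, so it is not
of the form \eqref{full}. For $f=2\sin\theta$ it is not even Poisson, since
$Z\wedge X_{f'}\wedge X_{f''}\ne0$.

We do not know whether invariance under a single flow suffices for sublinear
bivectors that are only continuous.
\end{remark}

\end{document}
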